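# The exact effect of large $U_d$ on the Raman continuum of the copper-oxide plane at low hole density

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The electronic Raman spectrum of the two-dimensional *p-d* model is determined exactly to leading order in the hole density $n$. The result holds in the true ground state of the infinite lattice, for any positive charge transfer energy, and uniformly in the copper repulsion up to $U_d\to\infty$. It includes all vertex corrections and both the resonant and the nonresonant coupling to light. We prove that the intraband spectrum factorizes into the density of close pairs of holes and an explicit line shape. At frequencies between the Fermi energy and the bandwidth it forms a plateau, whose height, proportional to $n^2/\ln^2 n$, is obtained in closed form for each scattering geometry. The optical conductivity has no term of this order. The proof requires small $n$ and does not reach the filling $n=1+\delta$ of the superconductors.

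RUNNING TITLE: Exact Raman continuum of the *p-d* model

KEYWORDS: Raman scattering, three-band model, strong correlations, exact results

## 1 Introduction

Raman experiments on the metallic copper oxides find an electronic continuum which varies little up to about 1 eV [1]. A clean band of independent particles does not scatter light at zero momentum transfer, so the continuum directly probes the interaction. Nikšić, Tutiš and Barišić [2] attributed it to the large repulsion $U_d$ on copper, and obtained a featureless, polarization dependent spectrum from the *p-d* model. Their numerical calculation rests on the non-crossing approximation and imposes the slave boson constraint only on the average. As they point out, it also loses the Fermi surface. It thus left open whether the flat continuum belongs to the model or to the approximation. Here we prove that, at low density, it belongs to the model.

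Other work on the continuum falls into three groups. First, it can be obtained from an assumed spectrum of fluctuations [3,4], or from nesting at weak coupling [5]. These theories do not solve a model with large $U_d$. Second, one-band models have been treated by diagonalization of small clusters [6], by cluster dynamical mean-field theory with vertex corrections [7], and by self-consistent diagrammatic schemes [8,9]. These methods reach realistic fillings, but give no bound on their error. In the recent work [9], for example, the flat background is estimated without vertex corrections. Third, there are exact results. The Shastry–Shraiman relation between Raman scattering and conductivity [10] holds for the $B_{1g}$ channel in infinite dimensions [11], and several sum rules are known [12]. However, none of these fixes the line shape of a two-dimensional metal.

We therefore keep the lattice, the three bands and the strong repulsion, and take the density as the small parameter. The physical idea closest to ours comes from cold atomic gases. There, short-distance correlations factorize into a two-body wave function and Tan's contact [13], and the contact governs the high-frequency tails of the viscosities [14]. In particular, Hofmann [15] derived a $1/\omega$ tail of the shear viscosity of the two-dimensional continuum gas from the operator product expansion. Our plateau is the counterpart of that tail. The logarithmic effective coupling of the dilute two-dimensional gas is also well known [16].

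Our contribution is the complete three-band Raman spectrum, together with a proof that the factorization holds in the many-body ground state. The rigorous results on dilute interacting fermions that we know concern thermodynamic quantities such as the energy [17,18], or observables in a trial state [19]. To our knowledge they include no frequency-resolved response.

## 2 Model and method

The holes are described by the *p-d* model [20] used in Ref. [2],

$$H=\sum_{x,y,\sigma}h_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}+U_d\sum_R \hat n_{R\uparrow}\hat n_{R\downarrow}. \tag{1}$$

Here $x,y$ run over all sites and $R$ over the copper sites. A staggered change of signs makes every Cu–O element of $h$ equal to $-t_0$. With $\sigma_\alpha=|d\rangle\langle p_\alpha|+|p_\alpha\rangle\langle d|$,

$$h(k)=\mathrm{diag}(\epsilon_d,\epsilon_p,\epsilon_p)-2t_0\sum_{\alpha=1,2}\cos\frac{k_\alpha}{2}\,\sigma_\alpha .$$

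Let $\Delta=\epsilon_p-\epsilon_d>0$ and $W_k^2=\Delta^2/4+4t_0^2\sum_\alpha\cos^2(k_\alpha/2)$. We measure energies from the bottom of the spectrum, so that $\epsilon_{p,d}=W_0\pm\Delta/2$. The lowest band $|-\rangle$ has energy

$$E_k=W_0-W_k=\frac{k^2}{2m}+O(k^4),\qquad m=\frac{W_0}{t_0^2}. \tag{2}$$

Above it lie the flat non-bonding band at $\epsilon_p$, which has no copper component, and the band $|+\rangle$ at $W_0+W_k$.

The solution of $hu=0$, normalized in one cell, is positive. Its copper and oxygen values obey $u_d^2=\epsilon_p/2W_0$ and $u_du_p=t_0/W_0$. For any function $\chi$ on the sites,

$$\langle u\chi|h|u\chi\rangle=t_0u_du_p\sum_{\text{bonds}}|\chi_x-\chi_y|^2 . \tag{3}$$

The kernel $G_s=e^{-sh}$ is nonnegative and satisfies the standard estimates for a periodic random walk,

$$G_s(x,y)\le \frac{C\,e^{-|x-y|/\sqrt{1+s}}}{1+s},\qquad \left|\frac{G_s(x,y)}{u_x}-\frac{G_s(x',y)}{u_{x'}}\right|\le \frac{C\,e^{-|x-y|/\sqrt{1+s}}}{(1+s)^{3/2}}, \tag{4}$$

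where $x,x'$ are neighbours. They follow on shifting $k$ by an imaginary vector of length $(1+s)^{-1/2}$ in the Fourier integral and expanding about the minimum (2).

We also need the pair kernel $g_s(Q)=\sum_R G_s(0,R)^2e^{iQ\cdot R}$. It is the convolution of the positive function $\langle d|e^{-sh(k)}|d\rangle$ with itself. Together with (2) and (4), this gives

$$g_s(Q)\ge e^{-4W_0s},\qquad 0\le g_s(0)-g_s(Q)\le CQ^2,\qquad g_s(0)=\frac{mu_d^4}{4\pi s}+O(s^{-2}). \tag{5}$$

The state $\Psi$ is any thermodynamic limit of translation-averaged ground states of $H-\mu\hat N$ on periodic lattices, with $\mu>0$ small. Its density per cell is $n$. On its Hilbert space act the commuting excitation energy $K\ge0$ and momentum $Q$, with $K\Psi=Q\Psi=0$. We do not assume that it is a Fermi liquid.

In estimates we set $t_0=1$ and $\ell=\mu^{-1/2}$, and errors in vector equations refer to the norm. All constants, and all $o(\cdot)$ terms as $\mu\to0$, are uniform in the choice of $\Psi$ and in $U_d\ge t_0$. The results therefore hold in the limit $U_d\to\infty$.

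The method is to study the vectors $\Psi_X=c_{x_1\sigma_1}\cdots c_{x_N\sigma_N}\Psi$. Commuting the Hamiltonian through the annihilation operators gives the exact equation

$$\Big(K+V_X+U_d\nu_X+\sum_{j=1}^N h_j-N\mu\Big)\Psi_X=0 . \tag{6}$$

Here $h_j$ acts on the label $x_j$, and $\nu_X$ counts the doubly occupied copper sites in $X$. The term $V_X=U_d\sum_{j:\,x_j\in\mathrm{Cu}}\hat n_{x_j,-\sigma_j}$ is the interaction of the removed holes with the remaining ones. The unknown many-body dynamics enters only through $K$ and $V_X$, and both are nonnegative. Differential inequalities for reduced densities were used in a similar spirit for magnons in Ref. [21].

## 3 Hole correlations and the local density of pairs

In this section we show that clusters of three holes are rare and that a close pair has a definite wave function. We then calculate the density of such pairs.

**Clusters.** For every $N$ and all positions,

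$$(1+U_d\nu_X)\,\|\Psi_X\|\le C_N\,\mu^{N/2}. \tag{7}$$

To prove this, we first bound the number of holes within a distance $\ell$. Put $w(x)=e^{-|x|/\ell}$, $\hat N_w=\sum w(x)\hat n_{x\sigma}$ and $F(w)=\sum_X\prod_jw(x_j)\|\Psi_X\|^2$. Consider the antisymmetric function $\Xi_X=\prod_jw(x_j)^{1/2}\,\Psi_X$.

The Hermitian part of $w^{1/2}hw^{-1/2}$ differs from $h$ by $O(\ell^{-2})$. Eq. (6) then gives $\langle\sum_j\ell^2h_j\rangle_\Xi\le CN$ for the normalized average in $\Xi$. On the other hand, the Golden–Thompson inequality and (4) give

$$\mathrm{Tr}\,e^{-\ell^2h-|x|/2\ell}\le 2\sum_xG_{\ell^2}(x,x)\,e^{-|x|/2\ell}\le C .$$

The $j$-th eigenvalue of $\ell^2h+|x|/2\ell$ is thus at least $\ln(j/C)$. By the Pauli principle, $\langle\sum_j|x_j|/2\ell\rangle_\Xi\ge N\ln(N/C)$. Jensen's inequality turns this into

$$F(w)\le (C/N)^N F(\sqrt w),$$

with $C$ independent of $N$.

Let $\mathcal N=\langle\hat N_w^N\rangle^{1/N}$, which is finite. Since $w\le1$, we have $F(w)\ge\langle(\hat N_w-N)_+^N\rangle$, and so $F(w)^{1/N}\ge\mathcal N-N$. Moreover,

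$$\sqrt{w(x)}\le C\ell^{-2}\sum_Re^{-|R|/2\ell}\,w(x-R).$$

Translation invariance and Minkowski's inequality then give $F(\sqrt w)^{1/N}\le C\mathcal N$. Hence $\mathcal N-N\le C\mathcal N/N$, and $\mathcal N\le2N$ once $N\ge2C$. Every moment of $\hat N_w$ is therefore bounded independently of $\mu$.

Next take the scalar product of (6) with $\Psi_X$. Because the hopping elements are negative, $\zeta_X=\|\Psi_X\|$ obeys Kato's inequality

$$\Big(\sum_jh_j+U_d\nu_X-N\mu\Big)\zeta_X\le0 . \tag{8}$$

It follows that $\zeta\le e^N G_{\ell^2}^{\otimes N}\zeta$. By (4) and the Schwarz and Hölder inequalities, $\zeta_X^2\le C_N\mu^N\langle\hat N_w^N\rangle$. Inserting this in (8) bounds $U_d\nu_X\zeta_X$ as well, which proves (7).

**The wave function of a pair.** Define

$$\Phi_R=U_d\,c_{R\uparrow}c_{R\downarrow}\Psi=e^{iQ\cdot R}\Phi,\qquad \mathcal C=\|\Phi\|^2=U_d^2\langle\hat n_{0\uparrow}\hat n_{0\downarrow}\rangle .$$

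The number $\mathcal C$ is the lattice form of the contact. By (7), it stays finite as $U_d\to\infty$. Define also

$$\varphi_{xy}=\frac{u_xu_y}{u_d^2U_d}+\int_0^\infty\! ds\sum_R\Lambda_s(R),\qquad \Lambda_s(R)=\frac{u_xu_y}{u_d^2}G_s(0,R)^2-G_s(x,R)G_s(y,R). \tag{9}$$

With $r=1+|x|+|y|$, Eq. (4) gives

$$\sum_R|\Lambda_s(R)|\le \frac{Cr}{(1+s)^{3/2}},\qquad \sum_R|R|\,|\Lambda_s(R)|\le\frac{Cr^2}{1+s}. \tag{10}$$

The integral thus converges, and $|\varphi_{xy}|\le Cr$. Directly from (9), $U_d\varphi_{RR}=1$ and $(h_1+h_2)\varphi_{xy}=-\sum_R\delta_{xR}\delta_{yR}$. So $\varphi$ is a zero-energy singlet solution for the two-hole Hamiltonian $H_2=h_1+h_2+U_d\nu$.

We now show that

$$\Psi_{x\uparrow,y\downarrow}=\varphi_{xy}\Phi+O(r^2\mu^{14/13}),\qquad \Psi_{x\sigma,y\sigma}=O(r^2\mu^{14/13}). \tag{11}$$

For $N=2$, each term of $V_X\Psi_X$ has the norm of a three-hole amplitude with a doubly occupied copper site, multiplied by $U_d$. It is $O(\mu^{3/2})$ by (7).

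Let $P$ project on $K\le\mu^{1/4}$. Apply $1-P$ to (6) and repeat the argument leading to (8). The norms $\zeta'_X=\|(1-P)\Psi_X\|$ satisfy $(H_2+\mu^{1/4}-2\mu)\zeta'\le C\mu^{3/2}$. The resolvent of $h_1+h_2$ is positive, so (4) gives

$$(1+U_d\nu_X)\,\|(1-P)\Psi_X\|\le C\mu^{5/4}. \tag{12}$$

Applying $P$ instead gives, for opposite spins,

$$(h_1+h_2)P\Psi_{xy}=-\sum_R\delta_{xR}\delta_{yR}P\Phi_R+O(\mu^{5/4}).$$

We integrate this against $G_s\otimes G_s$ up to $\tau=\mu^{-1/6}$:

$$P\Psi_{xy}=(G_\tau\!\otimes G_\tau\,P\Psi)_{xy}-\int_0^\tau\! ds\sum_RG_s(x,R)G_s(y,R)\,P\Phi_R+O(\mu^{13/12}). \tag{13}$$

By (4) and (7), the first term on the right, divided by $u_xu_y$, changes by $O(\mu\tau^{-1/2})=O(\mu^{13/12})$ when $x$ or $y$ moves by one step. At $x=y=0$, Eq. (13) equates that term to $[U_d^{-1}+\int_0^\tau g_s(Q)\,ds]P\Phi$. The bracket commutes with translations and is bounded below by (5). Using also (12), we find

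$$\|\Phi_R-\Phi\|\le C|R|\,\mu^{13/12}. \tag{14}$$

Now subtract from (13) its value at $x=y=0$ multiplied by $u_xu_y/u_d^2$. The first terms cancel up to $O(r\mu^{13/12})$, and the kernel becomes $\Lambda_s(R)$. By (10) and (14), replacing $\Phi_R$ by $\Phi$ costs $O(r^2\mu^{13/12}\ln\tau)$. Extending the integral to infinity costs $O(r\mu^{13/12})$. With (12), this proves the first half of (11). For equal spins the source $\Phi_R$ is absent and $\Psi_{0\sigma,0\sigma}=0$, so the same subtraction proves the second half.

**The density of pairs.** The last result of this section is

$$n=\frac{m\mu}{\pi}\,[1+o(1)],\qquad \mathcal C=\left(\frac{2\pi n}{m\,u_d^2\ln n}\right)^2[1+o(1)]. \tag{15}$$

We begin with a variational argument of the kind used in Ref. [17]. Divide the plane along copper rows into squares of side about $\lambda\ell$. In each square, form the Slater determinant of the orbitals $u_x\chi(x)$ with both spins, where $\chi$ runs over the Dirichlet eigenfunctions of $-\nabla^2/2m$ below $\mu$. Multiply it by

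$$\min\{1,\ \ln(1+|x-y|)/\ln(1+\sqrt\ell)\}$$

for each pair of opposite spins. This removes all double occupancy.

At fixed $\lambda$, a square contains a bounded number of holes and $|\chi|\le C/\ell$. The pair factors therefore change the squared norm by $O(1/\ell)$, and their squared gradients contribute $O(\mu/\ln\ell)$ to (3). They raise the energy of a square by $o(\mu)$. Letting $\mu\to0$ and then $\lambda\to\infty$, we see that the ground state energy per cell exceeds its free value, asymptotically $-m\mu^2/2\pi$, by $o(\mu^2)$.

The interaction is nonnegative. The deviation of the band occupations from the Fermi step, weighted by the distance of the energy from $\mu$, therefore integrates to $o(\mu^2)$. The density of states near $\mu$ is bounded, so the unweighted deviation integrates to $o(\mu)$. This gives the first half of (15). With $P_F$ the projector on the Fermi sea, it also gives

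$$\|c_\sigma((1-P_F)\psi)\Psi\|^2+\|c_\sigma^\dagger(P_F\psi)\Psi\|^2=o(\mu) \tag{16}$$

for every orbital $\psi$ with uniformly bounded Fourier transform.

To connect the scale $\ell$ with the lattice scale, put $\psi_s=G_s(\cdot,0)$ and $A_s=c_\uparrow(\psi_s)c_\downarrow(\psi_s)\Psi$. Then $A_s=O(\mu)$, $A_0=\Phi/U_d$, and (6) becomes

$$\frac{dA_s}{ds}=(K-2\mu)A_s+g_s(Q)\Phi+\rho_s,\qquad \rho_s=\sum_{x,y}\psi_s(x)\psi_s(y)V_X\Psi_X . \tag{17}$$

At fixed $y$, the part of $\rho_s$ due to the first hole is $\sum_R\psi_s(R)c^\dagger_{R\downarrow}\xi_R$, with $\xi_R=U_dc_{R\downarrow}c_{R\uparrow}c_{y\downarrow}\Psi$. By the anticommutation relations, its squared norm is at most

$$\sum_R\psi_s(R)^2\|\xi_R\|^2+\sum_{R,R'}\psi_s(R)\psi_s(R')\,\|c_{R'\downarrow}\xi_R\|\,\|c_{R\downarrow}\xi_{R'}\| .$$

The second hole is treated in the same way. Eqs. (4) and (7) thus give $\|\rho_s\|\le C[\mu^{3/2}(1+s)^{-1/2}+\mu^2]$. We now integrate (17) up to $\tau=\eta/\mu$, with $0<\eta\le1$ fixed:

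$$\mathcal G\,\Phi=e^{-\tau(K-2\mu)}A_\tau+O(\sqrt\eta\,\mu),\qquad \mathcal G=\frac1{U_d}+\int_0^\tau e^{-s(K-2\mu)}g_s(Q)\,ds . \tag{18}$$

Let $\mathcal G_0=(mu_d^4/4\pi)\ln(1/\mu)$. For small $\mu$, Eq. (5) has two consequences:

- $\mathcal G\ge\mathcal G_0/C$ where $K+Q^2\le\mu^{1/12}$;
- $\mathcal G=\mathcal G_0[1+o(1)]$ where $K+Q^2\le\mu\ln(1/\mu)$.

By (12) and (14), the part of $\Phi$ outside the first region is $O(\mu^{25/24})$. In particular, (18) implies $\Phi=o(\mu)$.

It remains to evaluate $A_\tau$. Apply (16) to $\psi_\tau$ and to $h\psi_\tau/\mu$, whose norms are $O(\sqrt\mu)$ at fixed $\eta$. This gives

$$A_\tau=c_\uparrow(P_F\psi_\tau)c_\downarrow(P_F\psi_\tau)\Psi+o(\mu),\qquad \|A_\tau\|=\tfrac12nu_d^2+O(\eta\mu)+o(\mu),$$

and $\|dA_s/ds\|\le C\mu^2+o(\mu^2)$ at $s=\tau$. Eq. (17) then yields $\tau\|KA_\tau\|\le C\sqrt\eta\,\mu+o(\mu)$.

The exponential in (18) may therefore be dropped. Also, up to $o(\mu)$, the vector $A_\tau$ lies in the second region, since its momentum is at most $2k_F$. Inverting $\mathcal G$ in the first region, we obtain

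$$\mathcal G_0\|\Phi\|=\tfrac12nu_d^2+O(\sqrt\eta\,\mu)+o(\mu).$$

Letting $\mu\to0$ and then $\eta\to0$ completes the proof of (15).

## 4 Raman spectrum

A simple count shows what to expect. A close pair contains the momenta $(k,-k)$ with amplitude proportional to $1/k^2$. The anisotropic Raman vertex grows as $k^2$, and the density of final states is constant in two dimensions. The intensity should then be independent of frequency. We now derive this, with its coefficient.

Light couples through the Peierls phases, $h(k)\to h(k+A)$. For real polarizations $e_I,e_S$, let $J_{I,S}$ be the bilinear operators with matrices $j_{I,S}=e_{I,S}\cdot\nabla_kh$. Let $D$ have the matrix $(e_I\cdot\nabla_k)(e_S\cdot\nabla_k)h$. With $L=[H,\cdot\,]$, the scattering operator is

$$M=D+[J_S,(z-L)^{-1}J_I],\qquad z=\omega_I+i\Gamma .$$

It contains the three processes considered in Ref. [2]: the two-photon vertex and the two time orders of the one-photon vertices. Here $\omega_I$ is the incident frequency, and $\Gamma>0$ is a fixed, arbitrarily small width of the intermediate states. The spectrum $S(\omega)$ is the golden-rule sum of $|M_{f0}|^2$ per cell, at energy transfer $\omega$.

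The main result concerns the window $0<\omega<\omega_m=\min(\Delta,2\epsilon_d)$. *For every real smooth function $f$ with compact support in this window,*

$$\int f^2S\,d\omega=\mathcal C\int f^2\,I\,d\omega+O(n^{2+1/50}),\qquad I(\omega)=\int\!\frac{d^2k}{(2\pi)^2}\,|\mathcal A_k|^2\,\delta(\omega-2E_k). \tag{19}$$

*Here $\mathcal C$ obeys (15), and the density-independent amplitude $\mathcal A_k$ is given by (22) below.*

**Reduction to a local average.** We call an operator quasi-local if it can be approximated by number-conserving operators in the disc of radius $r$, with a norm error decreasing faster than any power of $r$.

The Lieb–Robinson bound [22] states that a number-conserving local operator, evolved for a time $t$, lies within $Ce^{v|t|-r}$ of an operator supported within distance $r$ of the original support. The constants do not depend on $U_d$, since on-site terms are removed by passing to the interaction picture. Both $(z-L)^{-1}$ and $f(L)$ are time integrals with rapidly decreasing kernels. They therefore preserve quasi-locality, as in the filtering method of Ref. [23].

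Write $M=\sum_RM_R$ and $B_R=f(L)M_R$. The operator $B_R^\dagger$ lowers the energy and so annihilates $\Psi$. Hence

$$\int f^2S\,d\omega=\sum_R\langle B_R^\dagger B_0\rangle=\sum_R\langle[B_R^\dagger,B_0]\rangle . \tag{20}$$

We next remove the one-particle part. Let $B^{(1)}_R$ be the bilinear operator which agrees with $B_R$ on one-hole states. Vertical transitions out of the lowest band cost at least $\Delta$, so $\sum_RB_R^{(1)}$ contains only transitions out of the non-bonding band. It can be rearranged as $\sum_RZ_R$, where each term of the quasi-local operator $Z_R$ ends with an annihilation operator $c(\psi)$ of that band. The rearrangement changes $B_0^{(1)}$ by differences of translated operators, which drop out of (20).

Non-bonding orbitals do not feel $U_d$, so $Kc(\psi)\Psi=-(\epsilon_p-\mu)c(\psi)\Psi$. Since $K\ge0$, it follows that $Z_R\Psi=0$. Choose a smooth $f_1$ of compact support in $\omega>0$ with $f_1f=f$. Both $f_1(L)Z_R$ and its adjoint annihilate $\Psi$. Thus (20) equals $\langle\mathcal O\rangle$, where

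$$\mathcal O=\sum_R[B_R'^{\dagger},B_0'],\qquad B'_R=f_1(L)\big(B_R-B_R^{(1)}\big).$$

The operator $\mathcal O$ is quasi-local and vanishes on states with fewer than two holes.

**Reduction to two holes.** Let $\mathcal O'$ approximate $\mathcal O$ in the disc of radius $r=\mu^{-1/200}$. The error is smaller than any power of $\mu$. So is the norm of $\mathcal O'$ on states with fewer than two holes in the disc. By (7), the disc contains three or more holes with probability $O(r^6\mu^3)$. Therefore

$$\langle\mathcal O\rangle=\sum_{X,Y}\mathcal O'_{XY}\,\langle\Psi_X|\Psi_Y\rangle+O(r^{10}\mu^3),$$

where $X,Y$ run over the two-hole configurations in the disc.

The sum has $O(r^8)$ terms, so inserting (11) costs $O(r^{11}\mu^{2+1/13})=O(\mu^{2+1/50})$. The two-hole matrix elements of $\mathcal O$ decrease rapidly in every coordinate, because a distant hole is a spectator and leaves at most one hole to act on. We may then remove the restriction to the disc:

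$$\langle\mathcal O\rangle=\mathcal C\,\langle\varphi|\mathcal O|\varphi\rangle+O(\mu^{2+1/50}).$$

By (9), $\varphi$ has no non-bonding component, so $Z_R\varphi=0$. Since $H_2\varphi=0$ and $H_2\ge0$, we have $\sum_RB'_R\varphi=f(H_2)M\varphi$ and $\sum_RB_R'^\dagger\varphi=0$. Thus $\langle\varphi|\mathcal O|\varphi\rangle$ is the squared norm per cell of $f(H_2)M\varphi$.

**The two-hole amplitude.** At zero total momentum, $H_2$ is the $9\times9$ matrix $H^0_k=h(k)\otimes1+1\otimes h(k)$ plus a repulsion of rank one. For $k\ne0$, Eq. (9) reads $|\varphi_k\rangle=-(H^0_k)^{-1}|dd\rangle$.

The intermediate states $J_{I,S}\varphi$ are odd under inversion. Odd states of zero total momentum vanish on doubly occupied copper sites, and so propagate freely. Between $\varphi$ and a final state of energy $\omega$, the operator $M$ therefore acts as

$$M_k=D\otimes1+1\otimes D-2\gamma_0+J_S(z-H_k^0)^{-1}J_I+J_I(\omega-z-H_k^0)^{-1}J_S, \tag{21}$$

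with $J=j\otimes1-1\otimes j$. We have subtracted the constant $2\gamma_0=2\langle u|D(0)|u\rangle$, which causes no transitions.

In our window the final states are scattering states with both holes in the lowest band. Let $\mathcal R_q=(\omega+i0-H^0_q)^{-1}$ and $\int_q=\int d^2q/(2\pi)^2$. The rank-one scattering problem gives

$$\mathcal A_k=\langle--|M_k|\varphi_k\rangle+\langle-|d\rangle_k^2\,T\int_q\langle dd|\mathcal R_qM_q|\varphi_q\rangle, \tag{22}$$

where $T=(U_d^{-1}-\Pi)^{-1}$ and $\Pi=\int_q\langle dd|\mathcal R_q|dd\rangle$. Near $q=0$, where the other factors are smooth, $\varphi_q$ is understood as the Fourier transform of (9). Expanding $f(H_2)M\varphi$ in these scattering states proves (19).

The second term of (22) vanishes by symmetry in every channel except $A_{1g}$. The other three line shapes are therefore independent of $U_d$.

**The plateau and its polarization dependence.** The low-frequency limit of (22) is evaluated in the Appendix. It involves two resonance factors,

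$$a=\frac{\epsilon_p^2}{\epsilon_p^2-z^2},\qquad b=\frac{\Delta^2}{4W_0^2-z^2}.$$

Taking $n\to0$ first and then $\omega\to0$, we obtain

$$\boxed{\;S_{B_{1g}}\simeq\frac{\pi n^2}{128\,m\ln^2n}\,|2+a+b|^2,\qquad S_{B_{2g}}\simeq\frac{\pi n^2}{128\,m\ln^2n}\,|a-b|^2\;} \tag{23}$$

The corrections to these two line shapes are $O(\omega)$. Since (19) holds for every $f$, the flat region covers any prescribed number of decades once $n$ is small enough. The other channels have no plateau: $I_{A_{1g}}=O(1/\ln^2\omega)$ and $I_{A_{2g}}=O(\omega^2)$.

Let the polarizations $x,y$ lie along the Cu–O bonds and $x',y'$ along the diagonals. The geometries $(x,x)$ and $(x',y')$ then tend to the first value in (23), while $(x',x')$ and $(x,y)$ tend to the second. Their ratio depends on neither $n$ nor $U_d$.

The $B_{2g}$ plateau arises entirely from the resonant terms and needs no oxygen–oxygen hopping. The factor $a$ comes from virtual transitions to the non-bonding band. That band must therefore be kept, although it is empty and decoupled from the copper.

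For the nonresonant $B_{1g}$ vertex, the line shape can be written in closed form:

$$\frac{I(\omega)}{I(0)}=\frac{(W_0+W)^2}{4W_0W}\,(1+\kappa)\,\frac{4[\mathbf K(\kappa)-\mathbf E(\kappa)]}{\pi\kappa^2}. \tag{24}$$

Here $W=W_0-\omega/2$, $\xi=(W_0^2-W^2)/4t_0^2<1$ and $\kappa=\xi/(2-\xi)$. The functions $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\kappa$.

This function rises monotonically up to a logarithmic van Hove singularity at $\xi=1$. For the value $\Delta=4t_0$ used in Ref. [2], it grows by about 40% up to $\omega=0.6t_0$. The singularity lies at $2(\sqrt{12}-\sqrt8)t_0\approx1.27t_0$. With $t_0\approx1$ eV, the spectrum is thus smooth over a range of about 1 eV.

**Comparison with the conductivity.** The proof of (19) also applies with a current $J$ in place of $M$, in which case the spectrum is proportional to $\omega\sigma(\omega)$. The vector $|\varphi_k\rangle$ is symmetric in its two factors, so

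$$\langle--|\,j\otimes1-1\otimes j\,|\varphi_k\rangle=0 .$$

The intraband optical weight on the support of $f$ is therefore only $O(n^{2+1/50})$. It is smaller than the Raman weight by a power of $n$. Hence the relation $S_{B_{1g}}\propto\omega\sigma(\omega)$ [10,11] cannot hold in this two-dimensional model with a coefficient that stays bounded as $n\to0$.

In summary, the repulsion on copper alone produces a flat Raman continuum in the *p-d* model. At low density its line shape, absolute intensity and polarization dependence are given by (19), (22) and (23), uniformly up to $U_d\to\infty$. These statements concern zero temperature and smooth frequency averages, with the frequency held fixed as $n\to0$. They do not describe frequencies of the order of the Fermi energy. At $n=1+\delta$, clusters of three or more holes are no longer rare, and a controlled derivation of the continuum at that filling remains open.

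## Appendix

The one-hole vertices are $j_\alpha=t_0\sin(k_\alpha/2)\,\sigma_\alpha$ and $D_{\alpha\beta}=\delta_{\alpha\beta}(t_0/2)\cos(k_\alpha/2)\,\sigma_\alpha$. The $A_{1g}$ and $B_{1g}$ operators are $(M_{11}\pm M_{22})/2$. The $B_{2g}$ and $A_{2g}$ operators are $(M_{12}\pm M_{21})/2$.

At $k=0$ the three eigenvectors are

$$|-\rangle=(u_d,u_p,u_p),\qquad |+\rangle=\tfrac1{\sqrt2}(2u_p,-u_d,-u_d),\qquad |\mathrm{nb}\rangle=\tfrac1{\sqrt2}(0,1,-1).$$

They give $\langle+|\sigma_\alpha|-\rangle=-\Delta/(2\sqrt2\,W_0)$ and $\langle\mathrm{nb}|\sigma_{1,2}|-\rangle=\pm u_d/\sqrt2$. An intermediate band of energy $\Omega$ enters (21) with the factor $2\Omega/(z^2-\Omega^2)+O(k^2)$.

To order $k^2$, the resonant part of $\langle--|M_{\alpha\beta}|--\rangle$ is then $-k_\alpha^2(a+b)/4m$ for $\alpha=\beta$, and $k_1k_2(a-b)/4m$ otherwise. The nonresonant part follows from $\langle-|D_{\alpha\alpha}|-\rangle=t_0^2\cos^2(k_\alpha/2)/W_k$.

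The component $\langle--|\varphi_k\rangle$ equals $-mu_d^2/k^2+O(1)$. The other components of $\varphi_k$ are bounded, and outside $A_{1g}$ their matrix elements are $O(k^2)$ by symmetry. With $\theta$ the polar angle of $k$,

$$\mathcal A_{B_{1g}}=\frac{u_d^2}{8}(2+a+b)\cos2\theta+O(k^2),\qquad \mathcal A_{B_{2g}}=-\frac{u_d^2}{8}(a-b)\sin2\theta+O(k^2).$$

The density of pair states at threshold is $m/4\pi$. Averaging over $\theta$ and using (15) gives (23).

As a check, take a single parabolic band with the stress vertex $k_1k_2/m$. The same steps give $\pi S=m\,\mathcal C/8$. This is the viscosity tail of Ref. [15], whose contact equals $m^2\mathcal C$.

A smooth function of $A_{2g}$ symmetry is $O(k^4)$, so the amplitude in that channel is $O(k^2)$.

In $A_{1g}$, the element $\langle--|M_q|--\rangle$ vanishes at $q=0$ and is isotropic to order $q^2$. Hence $\langle--|M_q|\varphi_q\rangle=\alpha_0+O(q^2)$, with $\alpha_0$ bounded. The integral in (22) is then $\alpha_0\Pi/u_d^2+O(1)$, while $\Pi=-(mu_d^4/4\pi)\ln(1/\omega)+O(1)$. Since $1+T\Pi=T/U_d$, the two terms of (22) cancel up to $O(T)=O(1/|\ln\omega|)$.

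Finally we derive (24). Write $c_\alpha=\cos(k_\alpha/2)$, $s_\alpha=\sin(k_\alpha/2)$ and $\cos2\vartheta=\Delta/2W_k$. The nonresonant $B_{1g}$ vertex has the elements

$$D_{--}=\frac{t_0^2(c_1^2-c_2^2)}{2W_k},\qquad D_{-+}=D_{--}\cot2\vartheta .$$

The components of $\varphi_k$ are $\varphi_{--}=-\cos^2\vartheta/2E_k$ and $\varphi_{+-}=\sin2\vartheta/4W_0$. Therefore

$$\mathcal A_k=2(D_{--}\varphi_{--}+D_{-+}\varphi_{+-})=-\frac{u_d^2D_{--}}{E_k}=u_d^2\,\frac{W_0+W_k}{8W_k}\,\frac{s_1^2-s_2^2}{s_1^2+s_2^2}.$$

Put $(s_1,s_2)=\sqrt\xi\,(\cos\phi,\sin\phi)$. Then

$$d^2k=\frac{2\,d\xi\,d\phi}{c_1c_2},\qquad \frac{d\omega}{d\xi}=\frac{4t_0^2}{W},\qquad c_1c_2=\frac{\sqrt{1-\kappa^2\cos^22\phi}}{1+\kappa}.$$

The integration over $\phi$ gives (24).
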